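# Index models with an unknown design: the sharp sample exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods based on Stein's identity need the covariate distribution to be known, and the sharp theory of index models needs it to be rotationally invariant. We remove both requirements. For unknown designs satisfying a Poincaré inequality, which include all isotropic log-concave designs, we define an integer $m^\star$ by a fixed-dimensional moment condition. The index space can be recovered in polynomial time from $\tilde O(d^{\max(1,m^\star/2)})$ samples, and a low-degree lower bound matches this exponent. For sparse index volatility models with an unknown, dependent, heavy-tailed design, we obtain the rate $\sqrt{s\log d/n}$ in polynomial time.

## 1. Introduction

In a multi-index model, the response $Y\in\mathbb R$ depends on $X\in\mathbb R^d$ only through $Z=U^\top X\in\mathbb R^k$. The dimension $k$ is fixed, and the task is to recover the span of $U$.

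Na and Kolar [NK] do this for volatility models by Stein's identities. They leave three questions open:

1. Can one do without knowing the score of the design?
2. Can their second-order rate $s\sqrt{\log d/n}$ be improved under heavy tails?
3. Are there efficient higher-order methods for non-Gaussian designs?

### Previous results

- **Gaussian designs.** The efficient sample complexity is $d^{\max(1,k^\star/2)}$, where $k^\star$ is the generative exponent [DPLB] or generative leap [DLB]. The lower bounds hold for low-degree polynomials. See also [DIKZ]. Polynomial links and bias-free ReLU networks were treated earlier in [CM, CKM].
- **Symmetric or nearly Gaussian designs.** The sharp theory extends to spherically symmetric designs [LM]. Small perturbations of the Gaussian are studied in [BPZ].
- **Unknown designs.** Monotone single-index models are learnable under very general designs [KS]. Diakonikolas, Kane and Ma [DKM] learn Boolean multi-index classes under unknown log-concave designs, even with adversarial label noise. They use $d^{O(\ell)}$ samples, where $\ell$ is a polynomial sandwiching degree.
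- **Sparse models with heavy tails.** The estimators of [YBL, NK] need the score.

To my knowledge, no sharp exponent for general links was known without rotational symmetry.

### Setting

Write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. A *frame* is a matrix with orthonormal columns, and $\operatorname{dist}(Q,U)=|QQ^\top-UU^\top|$.

A nonempty family $\mathcal D=(\mathcal D_d)_{d\ge1}$ of designs is *admissible* if:

- **(D1)** Each design is centered, has identity covariance, and satisfies $\operatorname{Var}\varphi(X)\le L\,\mathbb E|\nabla\varphi(X)|^2$ for smooth $\varphi$, with one constant $L$.
- **(D2)** The family is closed under $X\mapsto Q^\top X$ for frames $Q$, and under appending an independent $N(0,1)$ coordinate.
- **(D3)** Each $\mathcal D_d$ is a compact set of densities in $L^1(\mathbb R^d)$.

The following families are admissible (see Section 2):

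- the standard Gaussians;
- all isotropic log-concave laws;
- the family $\mathcal G_\kappa$ of isotropic densities $e^{-V}$ with $\kappa^{-1}I\preceq\nabla^2V\preceq\kappa I$;
- all densities $e^{-V}$ with (D1) and $\nabla^2V\preceq LI$, which need not be log-concave.

The *channel* $\mathsf K$ is the conditional law of $Y$ given $Z$. Let $\phi_1,\phi_2,\dots$ enumerate the functions $\cos\omega y$ and $\sin\omega y$ with $\omega\in\mathbb Q$. Put
$$\Phi(y)=(2^{-l}\phi_l(y))_{l}\in\ell^2,\qquad h_{\mathsf K}(z)=\mathbb E[\Phi(Y)\mid Z=z].$$

The channel is unknown and lies in a family $\mathcal K$ for which $\{h_{\mathsf K}\}$ is compact in $L^1_{\rm loc}$. Any single measurable channel qualifies.

An *instance* consists of a design in $\mathcal D_d$, a channel in $\mathcal K$ and a $d\times k$ frame $U$. We assume the usual identifiability condition: in every instance, if $Y$ is independent of $X$ given its projection $X_S$ on a subspace $S$, then $S\supset\operatorname{span}U$.

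**Definition.** For an instance and a $d\times k$ matrix $B$, put
$$\Delta=U-B,\qquad W=B^\top X,\qquad \xi=\Delta^\top X,\qquad\text{so that } Z=W+\xi .$$
The pair is an *$m$-mask* if $\Delta\ne0$ and, conditionally on $(Y,W)$, the vector $\xi$ almost surely has the same moments up to order $m$ as $N(0,\operatorname{Cov}\xi)$. Set
$$m^\star=m^\star(\mathcal D,\mathcal K)=\inf\{m\ge1:\text{ there is no $m$-mask}\}.$$

By (D2) it suffices to look for masks in dimension $2k$.

### New results

**Theorem 1 (sharp exponent).**

**(a)** Suppose $m^\star<\infty$, and fix $\epsilon,\delta>0$. There is an algorithm using $Cd^{\max(1,m^\star/2)}\log^Cd$ samples and time $d^C$ that, on every instance, returns a frame $Q$ with $\operatorname{dist}(Q,U)\le\epsilon$ with probability at least $1-\delta$. It depends on $(\mathcal D,\mathcal K)$ only through finitely many numerical constants. If $m^\star\le2$, its time is $Cd^3\log^Cd$.

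**(b)** For every integer $2\le m\le m^\star$, there are a mixture $P$ of instances and a null law $P_0$ with the following two properties.

- Recovery to a small constant accuracy gives an efficient test of $P$ against $P_0$.
- If $n=o((d/\ell^3)^{m/2})$, then $|\mathbb E_P\varphi-\mathbb E_{P_0}\varphi|=o(\sqrt{\operatorname{Var}_{P_0}\varphi})$ for every function $\varphi$ of $n$ samples that is a polynomial of degree at most $\ell$ in the covariates. Its dependence on the responses is arbitrary.

Order $d$ samples are also necessary for every estimator. Indeed, $\mathcal D$ contains the Gaussian. If $U$ is uniformly random and $n\le d/2$, the part of $U$ orthogonal to the samples has constant size and a uniformly random orientation given the data.

**Theorem 2 (values of the exponent).**

**(a)** For the Gaussian family and a single channel, $m^\star$ is the generative leap.

**(b)** Let $k=1$. Suppose each channel has a bounded $\phi$ such that $\mathbb E[\phi(Y)\mid Z=z]$ is continuous with at most $m$ strictly monotone pieces. Then $m^\star\le m$ for every admissible family. Equality holds for some such channel.

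**(c)** Suppose all designs have full support. Let $Y=F(Z)+\varepsilon$, where $\varepsilon$ is independent noise whose characteristic function is nonzero on a dense set. If $F$ is a polynomial, is convex, or is Lipschitz and positively homogeneous, then $m^\star\le2$. The last case includes bias-free ReLU networks of any depth.

**(d)** Let $Y=\mathbf 1\{\max_iZ_i\le\tau\}$, where the event has Gaussian probability $1/2$. For every $\kappa>1$ and all large $k$, the family $\mathcal G_\kappa$ has $m^\star\ge c\log k/\log\log k$.

Under the Gaussian, two moments suffice for intersections of halfspaces [V]. Part (d) shows that an arbitrarily small unknown log-concave perturbation can make the exponent arbitrarily large.

The last theorem concerns the model of [NK]:
$$Y=f(\beta^\top X)+g(G^\top X)\,\varepsilon .$$
Here $\beta$ is a unit vector, $G$ is a $d\times k$ frame, and $\beta$ and the columns of $G$ are $s$-sparse. Fix $f$, $g$, the law of $\varepsilon$ and a constant $L$. Assume:

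- **(V1)** $X$ is centered with density $e^{-V}$ and $\nabla^2V\preceq LI$. For all unit $u$ and all matrices $M$, $\mathbb E\langle u,X\rangle^6\le L$ and $\operatorname{Var}(X^\top MX)\le L|M|^2$. Also $\mathbb EY^6\le L$.
- **(V2)** $f\in C^2$ and $g\in C^r$ for an integer $r\ge2$ with $r>k/2$. The function $f$ is unbounded. In every direction there is a line on which $g$ is unbounded.
- **(V3)** $\varepsilon$ is independent of $X$, with mean $0$, variance $1$ and a finite exponential moment.

For example, the design may be $\Sigma^{1/2}X_0$, where $\Sigma$ is unknown and well conditioned and $X_0$ has independent Student $t_\nu$ coordinates with $\nu>6$.

**Theorem 3 (volatility models without the score).** Fix $\delta>0$. If $C\min(s^2,d)\log d\le n\le e^d$, a polynomial-time estimator satisfies
$$\operatorname{dist}(\hat\beta,\beta)+\operatorname{dist}(\hat G,G)\le C\sqrt{s\log d/n}$$
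with probability at least $1-\delta$. Besides the data, it uses only $s$ and numerical tuning constants.

This is the benchmark rate for sparse index estimation [LLHL]. In [NK] it is reached only for $k=1$, with a known score and $\mathbb E[gg']\ne0$.

**Scope.** Constants do not depend on $d,s,n$, but some come from compactness and are not explicit. For $m^\star\ge3$, the exponent of the running time may depend on $\epsilon$. As in the Gaussian theory, Theorem 1(b) concerns low-degree tests, not all polynomial-time algorithms. The hypotheses of Theorem 3 do not contain those of [NK]: I need full support, unbounded links and light-tailed noise.

**Method and credit.** Stein's identity produces moment tensors that lie in the index space. Under an unknown design they do not. We use only that they yield a short list of directions, one of which is correlated with the current error $U-B$. Trying every direction makes progress unless $B$ is a mask, and every mask yields a hard instance.

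Several ingredients are borrowed:

- conditioning on the current estimate [CM, CKM, DIKZ, DLB];
- Good's root-of-unity formula for cumulants [G];
- bounding moment tensors by Poincaré inequalities [LL, DKM];
- squaring odd-order tensors [HSS] and rounding by random contraction [MSS, SS];
- hiding a moment-matched component in Gaussian noise [DKS, DLB];
- differencing [Y].

## 2. Standard facts

We write $\|\cdot\|_q$ for the $L^q$ norm. For a random matrix it is the $L^q$ norm of the operator norm. We assume $d\ge2k+2$, and count time in arithmetic operations.

**(F1)** The Poincaré inequality tensorizes with the same constant. It implies $\|\langle u,X\rangle\|_q\le Cq|u|$.

**(F2)** [CGT, Theorem A.1, with symmetrization and dilation.] Let $\Xi_i$ be i.i.d. centered matrices of dimensions at most $d^C$. Put $\sigma^2=\max(\|\mathbb E\Xi\Xi^\top\|,\|\mathbb E\Xi^\top\Xi\|)$ and $q=\lceil2+\log nd\rceil$. Then
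$$\Big\|\frac1n\sum_{i\le n}\Xi_i\Big\|_q\le C\log(nd)\Big(\frac{\sigma}{\sqrt n}+\frac{\|\Xi_1\|_q}{n}\Big).$$

**(F3)** [T] For symmetric $d\times d$ matrices $K_\alpha$ and independent standard Gaussians $g_\alpha$, we have $\mathbb E\|\sum g_\alpha K_\alpha\|\le\sqrt{2\log 2d}\,\|\sum K_\alpha^2\|^{1/2}$.

**(F4)** [CW] A nonzero polynomial $q$ of degree at most $m$ satisfies $\gamma(|q|\le t\|q\|_2)\le Cmt^{1/m}$, where $\gamma$ is the standard Gaussian measure.

**(F5)** With probability $1-\delta$, the median of means estimates a scalar mean within $C\sigma\sqrt{\log(2/\delta)/n}$, where $\sigma^2$ bounds the variance and $n\ge C\log(2/\delta)$. Minsker's estimator [M] estimates the mean of a symmetric $d\times d$ matrix $R$ within $C\sigma\sqrt{\log(2d/\delta)/n}$ in operator norm, where $\sigma^2\ge\|\mathbb ER^2\|$.

**The examples are admissible.** For log-concave laws, (D1) is the Kannan–Lovász–Simonovits conjecture, now a theorem [BKL, Theorem 1.1]; see also [BK]. This is our only use of it. Property (D2) is Prékopa's theorem. Property (D3) holds because weak convergence of isotropic log-concave laws implies $L^1$ convergence. Strong log-concavity also passes to marginals, and it implies (D1) by Brascamp–Lieb.

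The condition $\nabla^2V\preceq LI$ means that $L|x|^2/2-V$ is finite and convex. It passes to marginals by Hölder's inequality. Integrating a supporting affine function gives $e^{-V}\le(L/2\pi)^{d/2}$.

Now fix the dimension and a second-moment bound. The density is then bounded below at some point of a fixed ball. Convexity gives uniform lower bounds and Lipschitz bounds on every ball. Compactness in $L^1$ follows from Arzelà–Ascoli and Scheffé.

## 3. Proof of Theorem 1(a)

### 3.1 Moment tensors that need no score

Take independent samples $(X_r,Y_r)$ and put
$$\tilde X_N=\sum_{r=0}^{N-1}e^{2\pi ir/N}X_r .$$
Given $B$ and a function $T:\mathbb R^{1+k}\to[-1,1]$, define two kinds of random tensors, called *probes*:
$$R=T(Y_0,B^\top X_0)\operatorname{Re}\tilde X_{j+1}^{\otimes j}\quad(\text{supervised},\ 1\le j\le m),$$
$$R=\operatorname{Re}\tilde X_j^{\otimes j}\quad(\text{unsupervised},\ 3\le j\le m).$$
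Write $A=\mathbb ER$ and $A[v]=\langle A,v^{\otimes j}\rangle$.

**Lemma 1.** For every probe:

1. $\operatorname{Var}\langle M,R\rangle\le C|M|^2$ for all $M$, and $\big\||R|\big\|_q\le Cq^jd^{j/2}$.
2. Each $d^a\times d^{j-a}$ flattening of $A$ with $0<a<j$ has operator norm at most $C$. For supervised probes, $|A|\le C$.
3. For supervised probes, $A[v]=\mathbb E[T(Y,W)\,p_{j,v}(\langle v,X\rangle)]$, where $p_{j,v}$ is monic of degree $j$, does not depend on $T$, and has $\mathbb Ep_{j,v}(\langle v,X\rangle)=0$. For unsupervised probes, $A[v]$ is $j$ times the $j$-th cumulant of $\langle v,X\rangle$.

*Proof.* Cycling the samples shows that $\tilde X_N$ and $e^{2\pi i/N}\tilde X_N$ have the same law. Hence $\mathbb E\tilde X_N^{\otimes a}=0$ for $0<a<N$.

Let $M$ be symmetric of order $a\le N$, with slices $M_1,\dots,M_d$. The tensorized Poincaré inequality gives
$$\operatorname{Var}\langle M,\tilde X_N^{\otimes a}\rangle\le LNa^2\sum_l\mathbb E\big|\langle M_l,\tilde X_N^{\otimes(a-1)}\rangle\big|^2 .$$
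For $a>1$, the second moments on the right are variances. By induction the left side is at most $(LN)^a(a!)^2|M|^2$. Symmetrizing extends the bound to all $M$.

Together with (F1), this proves part 1 and the supervised case of part 2. For the unsupervised case, apply Cauchy–Schwarz to $\mathbb E[\langle M,\tilde X_j^{\otimes a}\rangle\langle M',\tilde X_j^{\otimes(j-a)}\rangle]$. Both factors are centered.

For part 3, take $p_{j,v}(\langle v,X_0\rangle)=\operatorname{Re}\mathbb E[\langle v,\tilde X_{j+1}\rangle^j\mid X_0]$. The $a$-th cumulant of $\langle v,\tilde X_j\rangle$ is that of $\langle v,X\rangle$ times $\sum_re^{2\pi ira/j}$. This sum is $0$ for $0<a<j$ and is $j$ for $a=j$, which gives the last claim. ∎

Let $T_1,T_2,\dots$ enumerate the sines and cosines with rational frequencies on $\mathbb R^{1+k}$.

We need one continuity fact. Suppose $(\mu_n,\mathsf K_n,U_n)\to(\mu,\mathsf K,U)$ in a fixed dimension. Approximating $h_{\mathsf K}$ by continuous functions shows that
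$$h_{\mathsf K_n}(U_n^\top x)\to h_{\mathsf K}(U^\top x)\quad\text{in }L^1_{\rm loc}.\tag{1}$$

**Lemma 2.** Suppose there is no $m$-mask. For every $\epsilon>0$ there are $J$ and $\eta>0$ with the following property. For any instance, and any $B$ with columns in the unit ball and $|\Delta|\ge\epsilon$, some probe satisfies $|A[\Delta a]|\ge\eta$ for some unit $a\in\mathbb R^k$. This probe is unsupervised or uses one of $T_1,\dots,T_J$.

*Proof.* The numbers $A[\Delta a]$ depend only on the marginal of $X$ on $\operatorname{span}(U,B)$. So we may take $d=2k$, where the parameters range over a compact set. These numbers are continuous in the parameters, by (1), (D3) and (F1).

If the lemma fails, a limit point has $|\Delta|\ge\epsilon$ and $A[\Delta a]=0$ for all probes and all $a$. Uniqueness of Fourier transforms gives
$$\mathbb E[p_{j,\Delta a}(\langle a,\xi\rangle)\mid Y,W]=0\qquad(1\le j\le m).$$
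By induction on $j$, the conditional and unconditional moments of $\langle a,\xi\rangle$ agree up to order $m$. Its cumulants of orders $3,\dots,m$ vanish, so these moments are Gaussian. Powers of linear forms span the polynomials, so the limit point is an $m$-mask. ∎

### 3.2 Finding a correlated direction

**Lemma 3.** Let $M_0,M$ be symmetric matrices and $v$ a unit vector. Suppose $|M_0|\le C_0$, $|v^\top M_0v|\ge\theta$ and $\|M-M_0\|\le\theta/8$. Let $J_0=\lceil64C_0^2/\theta^2\rceil$. Among the $J_0$ eigenvectors of $M$ with largest absolute eigenvalues, one satisfies $\langle w,v\rangle^2\ge\theta/(4C_0J_0)$.

*Proof.* By Weyl's inequality, the remaining eigenvalues have modulus at most $\theta/4$. Let $\Pi$ project onto the leading eigenvectors. Then $7\theta/8\le|v^\top Mv|\le2C_0|\Pi v|^2+\theta/4$. ∎

**Lemma 4.** Fix $\eta,\delta>0$. From $Cd^{\max(1,j/2)}\log^Cd$ copies of a probe of order $j$, one can compute in time $d^C$ a list of unit vectors with the following property. For each fixed unit $v$ with $|A[v]|\ge\eta$, with probability $1-\delta$ some $w$ in the list has $|\langle w,v\rangle|\ge c$. The constant $c$ does not depend on $\delta$. For $j\le2$ the list has constant size.

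*Proof.* For $j=1$, normalize the sample mean, whose mean squared error is at most $Cd/n$. Now let $j\ge2$.

*Step 1: estimation.* Put $D=d^{\lfloor j/2\rfloor}$. Let $e=1$ for even $j$ and $e=d$ for odd $j$. Put $F=d^{j/2}=D\sqrt e$, and take $n\ge F$.

View a symmetric tensor of order $j$ as a tuple $(M_l)_{l\le e}$ of symmetric $D\times D$ matrices. Define
$$\rho(M)=\Big\|\sum_lM_l^2\Big\|^{1/2}\le|M|,\qquad M\star M'=\sum_lM_l\otimes M_l' .$$
Writing $M\star M'$ as a block row times a block column gives $\|M\star M'\|\le\rho(M)\rho(M')$.

Let $\Xi=R-A$, and let $u=\sum_re_r\otimes u_r$ be a unit vector. Coordinate $(p,p')$ of $(\Xi\star M)u$ is $\sum_{l,r}(\Xi_l)_{pr}(M_lu_r)_{p'}$. Apply Lemma 1(1) to each coordinate and sum. This gives
$$\|\mathbb E(\Xi\star M)^2\|\le CD\rho(M)^2 .$$
In the same way, the block row $[\Xi_1\cdots\Xi_e]$ has $\sigma^2\le CeD$ in (F2).

Let $A+N$ and $A+N'$ be independent sample means of $n$ probes each. Write $\lessapprox$ for inequality up to a fixed power of $\log nd$. By (F2), for fixed $M$,
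$$\|\rho(N)\|_q\lessapprox\sqrt{eD/n}+F/n,\qquad \|M\star N\|_q\lessapprox\rho(M)\sqrt{F/n}.$$
The second bound, applied conditionally on $\Xi$, gives $\|\Xi\star N'\|_q\lessapprox F$. Now (F2), applied conditionally on $N'$, gives
$$\|N\star N'\|_q\lessapprox\sqrt{D/n}\,\|\rho(N')\|_q+\|\Xi\star N'\|_q/n\lessapprox F/n .$$

For even $j$, set $S=A$ and $\hat S=A+N$. For odd $j$, set $S=A\star A$ and $\hat S=(A+N)\star(A+N')$. Lemma 1(2) gives $\rho(A)\le C$, so in both cases $\|\hat S-S\|_q\lessapprox\sqrt{F/n}$.

Let $\theta=\min(\eta,\eta^2)$. With the stated number of samples, $\|\hat S-S\|\le\theta/8$ with probability $1-\delta/2$. If $j=2$, the probe is supervised and Lemma 3 finishes the proof.

*Step 2: rounding, for $j\ge3$.* Regard $S$ as a tensor of even order $2r\ge4$. We have $|S[v]|\ge\theta$, by Cauchy–Schwarz when $j$ is odd.

Contracting any one index of $S$ with a unit vector leaves a tensor of norm at most $C_1$. For even $j$ this is Lemma 1(2). For odd $j$ the contraction is a product of two matrices. One is a contraction of $A$ and has bounded Frobenius norm. The other is a flattening of $A$ and has bounded operator norm.

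By semidefinite programming, find a tensor $K$ with $\|K-\hat S\|\le\theta/3$ whose one-index contractions with unit vectors have norm at most $2C_1$. The tensor $S$ is strictly feasible. Symmetrize $K$. The contraction bounds survive, and $|K[v]|\ge\theta/2$.

Contract $2r-2$ indices of $K$ with a tensor $\mathbf g$ of independent standard Gaussians, obtaining a symmetric matrix $M$. By (F3), $\mathbb E\|M\|\le C\sqrt{\log d}$. Write
$$M=g_0M_0+M_1,\qquad g_0=\langle\mathbf g,v^{\otimes(2r-2)}\rangle,\qquad M_0=K(\cdot,\cdot,v,\dots,v).$$
Then $|M_0|\le2C_1$ and $|v^\top M_0v|\ge\theta/2$. The matrix $M_1$ is independent of $g_0$, so $\mathbb E\|M_1\|\le\mathbb E\|M\|$ by Jensen's inequality.

With probability at least $d^{-C}$, both $\|M_1\|\le C'\sqrt{\log d}$ and $g_0\ge16C'\sqrt{\log d}/\theta$. On this event Lemma 3 applies to $M/g_0$, which has the same eigenvectors as $M$. Repeat $d^C\log(2/\delta)$ times and list the leading eigenvectors from every trial. ∎

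### 3.3 Selecting from a list

Fix increasing finite sets $\mathcal H_J$ of compactly supported continuous maps from $\mathbb R^k$ to the unit ball of $\ell^2$. Choose each map with finitely many nonzero coordinates, and so that the union is uniformly dense among all such maps.

**Lemma 5.** For every $\epsilon>0$ there is $\epsilon'>0$ with the following property. If a list of $N$ frames contains one within distance $\epsilon'$ of $U$, then $C\log(2N/\delta)$ samples suffice to select one within distance $\epsilon$, with probability $1-\delta$.

*Proof.* For a frame $Q$, let
$$\mathcal E_J=\min_{h\in\mathcal H_J}\mathbb E|h(Q^\top X)-h_{\mathsf K}(U^\top X)|^2 .$$
Reduce to $d=2k$ and rotate so that $Q$ is fixed. By (1) and (D3), these expectations are continuous in $(\mu,\mathsf K,U)$, uniformly in $h$. So $\mathcal E_J$ and $\mathcal E_\infty=\inf_J\mathcal E_J$ are continuous on a compact set. By Dini's theorem, $\mathcal E_J\to\mathcal E_\infty$ uniformly.

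Now $\mathcal E_\infty=0$ exactly when $Y$ is independent of $X$ given $Q^\top X$. By identifiability this means $\operatorname{dist}(Q,U)=0$. Hence there are $b>0$, $J$ and $\epsilon'$ such that $\mathcal E_J\ge3b$ at distance at least $\epsilon$, and $\mathcal E_J\le b$ at distance at most $\epsilon'$.

Minimize the empirical mean of $|h(Q^\top X)|^2-2\langle h(Q^\top X),\Phi(Y)\rangle$ over the list and over $\mathcal H_J$. Hoeffding's inequality completes the proof. ∎

### 3.4 The algorithm

Take $m=m^\star$, and apply Lemma 2 with accuracy $\epsilon'/4$. Start from the list $\{0\}$ of $d\times k$ matrices. In each round draw one fresh batch of samples, and do the following for every $B$ in the list.

1. Run Lemma 4 on each probe of Lemma 2, skipping any infeasible program.
2. For each resulting $w$, each column $i$ and each sign, add $\pm c_1w$ to column $i$ and project that column onto the unit ball. Append the new matrix to the list.

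Consider the member $B$ closest to $U$ at the start of a round. It is independent of the new batch. Suppose $|\Delta|\ge\epsilon'/4$.

Lemma 2 gives a probe with $|A[\Delta a]|\ge\eta$. We have $|\Delta a|\le2\sqrt k$, and Lemma 1(2) gives $|\Delta a|\ge c$. So Lemma 4, applied to $\Delta a/|\Delta a|$, produces $w$ with $|\langle w,\Delta_i\rangle|\ge c_1$ for some column $i$. This defines $c_1$. The corresponding update reduces $|\Delta|^2$ by at least $c_1^2$.

Initially $|\Delta|^2=k$. Run $\lceil k/c_1^2\rceil+1$ rounds, dividing the failure probability among them. The list then has size $d^C$ and contains a matrix within $\epsilon'/4$ of $U$. Replace each member by its nearest frame and apply Lemma 5.

For $m\le2$, the list has constant size and only $d\times d$ eigendecompositions are needed. ∎

## 4. Proof of Theorem 1(b)

Take an $(m-1)$-mask. Since $\mathbb E[\xi\mid W]=0$, isotropy gives $B^\top\Delta=0$. So $H=\operatorname{range}B$ and $E=\operatorname{range}\Delta$ are orthogonal. Also $U^\top\Delta=\Delta^\top\Delta\ne0$, so $\operatorname{span}U\not\subset H$.

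Put $O=(Y,X_H)$. Given $O$, the vector $X_E$ has standard Gaussian moments up to order $m-1$.

Let $d'=d-\dim H$. Draw one uniformly random $d'\times\dim E$ frame $V$. Under $P$, each sample has covariates $(X_H,X')$, where
$$X'=VX_E+(I-VV^\top)G_0$$
and $G_0$ is a fresh standard Gaussian vector. By (D2), this is an instance for every $V$. Under $P_0$, the vector $X'$ is standard Gaussian and independent of $O$.

**Recovery gives a test.** Let $r_1$ and $r_0$ be the least mean squared errors for predicting $\Phi(Y)$ from $X$ and from $X_H$ in the mask. Identifiability gives $r_1<r_0$.

Under $P_0$, no predictor has error below $r_0$. Under $P$, the proof of Lemma 5 shows that some $h(Q^\top X)$ with $h\in\mathcal H_J$ has error below $(r_0+r_1)/2$, once $J$ is large and $\operatorname{dist}(Q,U)$ is small. A constant number of fresh samples separates the two cases.

**Low-degree tests fail.** Let $\mathbf h_j(x)=\mathbb E(x+iG_0)^{\otimes j}/\sqrt{j!}$ be the normalized Hermite tensor. Put $\zeta_j=\mathbb E[\mathbf h_j(X_E)\mid O]$ and $\lambda_j=\mathbb E|\zeta_j|^2$.

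Then $\lambda_0=1$, and $\lambda_j=0$ for $0<j<m$. By (F1), $\lambda_j\le(Cj)^{2j}/j!\le(C'j)^j$. Moreover,
$$\mathbb E[\mathbf h_j(X')\mid O,V]=V^{\otimes j}\zeta_j .$$

Expand $\varphi$ in Hermite polynomials of $X_1',\dots,X_n'$, with coefficients depending on $O_1,\dots,O_n$. Let $V'$ be an independent copy of $V$. Since $V$ is independent of the $O_i$, Cauchy–Schwarz gives
$$\frac{|\mathbb E_P\varphi-\mathbb E_{P_0}\varphi|^2}{\operatorname{Var}_{P_0}\varphi}\le\sum_{0<j_1+\dots+j_n\le\ell}\mathbb E_{V,V'}\prod_{i\le n}\mathbb E_O\langle V^{\otimes j_i}\zeta_{j_i},V'^{\otimes j_i}\zeta_{j_i}\rangle .$$

A term of total degree $p$ is at most $\mathbb E\|V^\top V'\|^p\prod_i\lambda_{j_i}$. Each entry of $V^\top V'$ is distributed as a coordinate of a random unit vector, so this is at most $(Cp/d)^{p/2}(Cp)^p$.

A nonzero term has at most $p/m$ nonzero indices, so there are at most $2^pn^{p/m}$ such terms. The whole sum is therefore at most
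$$\sum_{p\ge1}\big(Cn^{1/m}\ell^{3/2}d^{-1/2}\big)^p=o(1).\qquad∎$$

## 5. Proof of Theorem 2

### Part (a)

For a proper subspace $S\subset\mathbb R^k$, let $\lambda(S)$ be the least positive degree of a Hermite polynomial in $Z_{S^\perp}$ with nonzero conditional mean given $(Y,Z_S)$. The generative leap is $\max_i\lambda(S_i)$. Here $S_0=0$, and $S_{i+1}$ adds to $S_i$ the directions present in the first nonzero conditional Hermite tensor [DLB].

If $m<\lambda(S)$, then $U=I$, with $B$ the orthogonal projection onto $S$, is an $m$-mask.

Conversely, take an $m$-mask and put $S=\ker\Delta$. Then $Z_S$ is a function of $W$. As in Section 4, $U^\top\Delta=\Delta^\top\Delta$, so $U^\top$ maps $\operatorname{range}\Delta$ bijectively onto $S^\perp$. For a unit $e\in\operatorname{range}\Delta$, Mehler's formula gives
$$\mathbb E[\mathrm{He}_j(\langle e,X\rangle)\mid Z,Y]=|U^\top e|^j\,\mathrm{He}_j\big(\langle U^\top e,Z\rangle/|U^\top e|\big).$$
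Conditioning on $(Y,Z_S)$ shows that $\lambda(S)>m$. Thus $m^\star=\max_S\lambda(S)$.

Given $S$, choose $i$ with $S_i\subset S$ and $S_{i+1}\not\subset S$. Some product $q_1(Z_{S\cap S_i^\perp})q_2(Z_{S^\perp})$ of Hermite polynomials, of total degree $\lambda(S_i)$ and with $\deg q_2\ge1$, has nonzero mean given $(Y,Z_{S_i})$. Then $\mathbb E[q_2\mid Y,Z_S]\ne0$, so $\lambda(S)\le\lambda(S_i)$. ∎

### Part (b)

Suppose there is an $m$-mask. Put $h(z)=\mathbb E[\phi(Y)\mid Z=z]$ and $b=\mathbb E[\phi(Y)\mid W]$. Almost surely, $Z$ has a density given $W$, and
$$\mathbb E[(h(Z)-b)q(Z)\mid W]=0\quad\text{whenever }\deg q\le m .$$
But $h-b$ has at most $m$ zeros. So some $q$ of degree at most $m$ has the same sign as $h-b$ outside a finite set. This is a contradiction.

For equality, let $Y$ be binary with
$$\mathbb P(Y=1\mid z)=h(z)=\tfrac12+c\int_0^z\mathrm{He}_{m-1}(\sqrt2t)e^{-t^2/2}dt,$$
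where $c>0$ is small. This function has $m$ monotone pieces. Under the Gaussian, $\mathbb E[h\,\mathrm{He}_j]=\mathbb E[h'\,\mathrm{He}_{j-1}]=0$ for $1\le j<m$. Hence $B=0$ is an $(m-1)$-mask. ∎

### Part (c)

The next lemma needs neither isotropy nor orthonormality of $U$.

**Lemma 6.** Consider a 2-mask in which $X$ has full support. Let $S_W$ and $S_\xi$ be the ranges of $B^\top$ and $\Delta^\top$, and let $c_0=\mathbb E|\xi|^2$. Then $(W,\xi)$ has support $S_W\times S_\xi$.

Suppose also that $F$ is continuous and $\mathbb E[|\xi|^2-c_0\mid F(Z),W]=0$. Then for each $w\in S_W$, every value of $F$ on $w+S_\xi$ is attained within distance $\sqrt{c_0}$ of $w$.

*Proof.* The support is a subspace, so it equals the range of the covariance of $(W,\xi)$. This covariance is block diagonal, which proves the first claim.

Let $\mathcal O$ be the set of $(w,t)$ such that $F$ does not take the value $t$ within distance $\sqrt{c_0}$ of $w$. This set is open. On the event $(W,F(Z))\in\mathcal O$ we have $|\xi|^2>c_0$, so the event has probability zero. It is an open subset of the support, so it is empty. ∎

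Suppose now that there is a 2-mask in the setting of (c). Then
$$\mathbb E[(|\xi|^2-c_0)e^{itF(Z)}\mid W]\;\mathbb Ee^{it\varepsilon}=0 .$$
The second factor is nonzero on a dense set, so Lemma 6 applies. Since $S_W+S_\xi=\mathbb R^k$, the function $F$ is bounded on every translate of $S_\xi$.

A polynomial or convex $F$ is then constant on these translates. If $F$ is Lipschitz, its oscillation on them is uniformly bounded, and positive homogeneity forces the oscillation to be zero. Since $S_\xi\ne0$, each case contradicts identifiability. ∎

### Part (d)

Let $K=\{\max_iz_i\le\tau\}$. We perturb $\gamma$ so that its restrictions to $K$ and to $K^c$ both have Gaussian moments up to order $m$.

*Step 1: $\mathbf 1_K$ has little low-degree weight.* The tail $p_1=\gamma(z_1>\tau)$ is of order $1/k$. Hence $e^{-\tau^2/2}\le C\sqrt{\log k}/k$.

Let $z,z'$ be standard Gaussian vectors with correlation $1/2$. Then
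$$p_2=\mathbb P(z_1>\tau,\ z_1'>\tau)\le\mathbb P(z_1+z_1'>2\tau)\le e^{-2\tau^2/3}.$$
Let $w_j$ be the Hermite weight of $\mathbf 1_K$ in degree $j$. For large $k$,
$$\sum_{j\ge1}2^{-j}w_j=(1-2p_1+p_2)^k-(1-p_1)^{2k}\le kp_2\le k^{-1/4}.$$

Consider functions $F=q_1\mathbf 1_K+q_2\mathbf 1_{K^c}$, where $q_1,q_2$ have degree at most $m$ and Gaussian mean zero. Put $[F]=\|q_1\|_2+\|q_2\|_2$. The last display and (F4) give
$$\Big|\int F\,d\gamma\Big|\le\theta[F],\qquad\|F\|_1\ge a[F],\qquad\theta=2^{m/2}k^{-1/8},\quad a=(Cm)^{-m}.$$

*Step 2: smoothing.* Let $\mathsf PF(z)=\mathbb EF(z')$, where now $z'=\sqrt{1-\sigma^2}\,z+\sigma G_0$. The Hermite expansion gives $\|q_i(z)-q_i(z')\|_2\le\sigma\sqrt{2m}\,\|q_i\|_2$.

In polar coordinates, $z_1$ and $z_1'$ lie on opposite sides of $\tau$ only if the radius exceeds $\tau$ and the angle lies in a set of measure at most $2\arcsin\sigma$. This has probability at most $\sigma e^{-\tau^2/2}$. A union bound over coordinates and Cauchy–Schwarz give
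$$\|F-\mathsf PF\|_1\le C\big(\sigma\sqrt m+\sigma^{1/2}\log^{1/4}k\big)[F].$$
Take $\sigma=ca^2/\sqrt{\log k}$. Then $\|\mathsf PF\|_1\ge a[F]/2$.

*Step 3: duality.* The functional $\mathsf PF\mapsto-\int F\,d\gamma$ has norm at most $b=2\theta/a$ on a subspace of $L^1(\gamma)$. By Hahn–Banach it is represented by some $\psi$ with $\|\psi\|_\infty\le b$. Put $u=\mathsf P\psi$. Since $\mathsf P$ is self-adjoint,
$$\int F\,(1+u)\,d\gamma=0\quad\text{for every }F\text{ as above}.$$

Differentiating the Gaussian kernel gives $|u|\le b$, $|\nabla u|\le b/\sigma$ and $\|\nabla^2u\|\le2b/\sigma^2$. Moreover,
$$b/\sigma^2\le C\,2^{m/2}(Cm)^{5m}k^{-1/8}\log k ,$$
which tends to zero for $m=\lfloor c\log k/\log\log k\rfloor$ with $c$ small.

Take the design proportional to $(1+u)\gamma$. Given $Y$, it has standard Gaussian moments up to order $m$. In particular it is isotropic, and it lies in $\mathcal G_\kappa$ for large $k$. So $B=0$ is an $m$-mask. ∎

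## 6. Proof of Theorem 3

Each stage below uses a separate part of the sample. Put $U=[\beta,G]$, which need not be a frame. Split $Z,W,\xi$ into a mean coordinate (subscript $0$) and variance coordinates (subscript $1$).

### 6.1 There is no 2-mask

Suppose there is one, and use the notation of Lemma 6.

First suppose $\xi_1\not\equiv0$. By (V2) and because $G$ has full rank, $g$ is unbounded on some $w^0+S_\xi$ with $w^0\in S_W$. Let $\mathcal N$ be the event $|W-w^0|<1$. Choose $M\ge1$ that bounds $|f|+|g|$ on $\mathcal N\cap\{|\xi|^2\le c_0+1\}$.

The event $\mathcal N\cap\{|g(Z_1)|>4M\}$ has probability $p>0$, and on it $|\xi|^2-c_0>1$. For real $x,y$ and $q\ge2$, we have
$$|y|\,\|\varepsilon\|_q/2\le\|x+y\varepsilon\|_q\le(|x|+|y|)\|\varepsilon\|_q .$$
The mask property and monotone convergence give the middle equality in
$$p\,(2M\|\varepsilon\|_q)^q\le\mathbb E\big[(|\xi|^2-c_0)_+|Y|^q\mathbf 1_{\mathcal N}\big]=\mathbb E\big[(|\xi|^2-c_0)_-|Y|^q\mathbf 1_{\mathcal N}\big]\le c_0(M\|\varepsilon\|_q)^q .$$
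This is false for large $q$.

Hence $\xi_1=0$ and $Y=f(Z_0)+g(W_1)\varepsilon$. The characteristic function of $\varepsilon$ is analytic, so its zeros are isolated. Cancelling it conditionally on $W$ gives $\mathbb E[|\xi|^2-c_0\mid f(Z_0),W]=0$. Since $\xi_0\not\equiv0$, Lemma 6 shows that $f$ is bounded. This contradicts (V2).

### 6.2 A list of constant size

Use the probes
$$R=T(Y_0,B^\top X_0)\big(X_0^{\otimes j}-X_1^{\otimes j}\big),\qquad j=1,2,$$
where the subscripts here index independent samples. By (V1), $\mathbb E\langle M,R\rangle^2\le C|M|^2$, so $|A|\le C$.

The proof of Lemma 2 applies to these probes. The fixed-dimensional marginals lie in an $L^1$-compact set of positive densities by Section 2. The links are continuous, sixth moments give uniform integrability, and Section 6.1 excludes a limiting mask.

Run the algorithm of Section 3.4, now projecting columns onto $\{|b|\le1,\ \|b\|_{\ell_1}\le\sqrt s\}$. The relevant unit vector $v=\Delta a/|\Delta a|$ then has $\ell_1$ norm at most $C\sqrt s$. Replace Lemma 4 as follows.

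- **If $n\ge Cs^2\log d$,** estimate every entry of $A$ within $\lambda=c/s$ by (F5), and soft-threshold at level $\lambda$. The result $\tilde A$ satisfies $|\tilde A|\le|A|$ and $|\tilde A[v]|\ge|A[v]|/2$. Normalize $\tilde A$ when $j=1$. Apply Lemma 3 with $M=M_0=\tilde A$ when $j=2$.
- **If $n\ge Cd\log d$,** use the sample mean when $j=1$. When $j=2$, we have $\|\mathbb ER^2\|\le Cd$, so use Minsker's estimator and Lemma 3.

For any fixed $\epsilon_1>0$, we obtain lists of constant size that contain $\epsilon_1$-approximations of $\beta$ and of $G$.

### 6.3 From a list to the parametric rate

**Lemma 7.** Fix $h\in C^r(\mathbb R^k)$ with $r\ge2$ and $r>k/2$. Fix $R\ge1$ with $\int_{|z|\le R}\nabla h\nabla h^\top\succ0$. Assume:

- $U$ is a $d\times k$ frame with at most $ks$ nonzero rows.
- $\mathbb E[\tilde Y\mid X]=h(U^\top X)+b(X)$, with $\|b(X)\|_2\le\bar b$.
- $\|\tilde Y\|_3$, $\|h(U^\top X)\|_3$ and $\|\langle u,X\rangle\|_6$ for unit $u$ are at most $C_0$.
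- Each marginal of $X$ of dimension at most $2k$ has density at most $C_0$, and at least $1/C_0$ on the ball of radius $R_0=3kR$.

Then there is $\epsilon_1>0$ with the following property. Suppose $\bar b\le\epsilon_1$ and $Cs\log d\le n\le e^d$, and we are given a list of constant size containing a matrix within $\epsilon_1$ of $U$. Then in polynomial time one can find $\hat U$ with
$$\operatorname{dist}(\hat U,U)\le C\big(\sqrt{s\log d/n}+\bar b\big)$$
with probability $1-\delta$.

*Proof.* We choose small constants in the order $\epsilon_2,\epsilon_0,\epsilon_1$.

*Step 1: selection.* Replace each list member by its nearest frame. For a frame $Q$, work in a $2k$-dimensional space containing $Q$ and $U$. Consider the distance, in $L^2$ of the ball of radius $R_0$, from $h(U^\top x)$ to the functions of $Q^\top x$.

For fixed $Q$, this distance is continuous in $U$. If it is zero, then $\langle\nabla h,U^\top e\rangle$ vanishes on the ball for all $e\perp Q$, so the spans agree. Therefore, when $\operatorname{dist}(Q,U)\ge\epsilon_0$, every function of $Q^\top X$ is at least $c(\epsilon_0)>0$ from $h(U^\top X)$ in $L^2$.

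For the good member of the list, a continuous truncation of $h$ comes arbitrarily close, by the third-moment bound. So least squares over the list and a large finite set of compactly supported continuous functions selects $Q$ with $\operatorname{dist}(Q,U)\le\epsilon_0$. By Chebyshev's inequality, a constant number of samples suffices.

Put
$$B_*=U(Q^\top U)^{-1},\qquad h_*(w)=h(U^\top Qw),\qquad\Omega=[-2R,2R]^k .$$
Then $h(U^\top X)=h_*(B_*^\top X)$, $Q^\top B_*=I$ and $|B_*-Q|\le2\epsilon_0$. Also $\int_\Omega\nabla h_*\nabla h_*^\top\succeq cI$, and $B_*$ has the same nonzero rows as $U$.

*Step 2: a rough gradient.* Using samples with $Q^\top X\in\Omega$, fit $\tilde Y$ by least squares over a fine finite net of a ball in $C^2(\Omega)$ that contains $h_*$. The $L^2(\Omega)$ error is at most $C(\epsilon_0+\bar b)$ plus an arbitrarily small constant. On such a ball, $L^2$-closeness implies $C^1$-closeness, by Arzelà–Ascoli. So the gradient $\psi$ of the fit satisfies $\sup_\Omega|\psi-\nabla h_*|\le\epsilon_2$.

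*Step 3: differencing.* Suppose $Q^\top B=I$ and that $\Delta=B_*-B$ has $|\Delta|\le\epsilon_2$. Given $n_t$ fresh samples, partition $\Omega$ into equal cubes of side $a\asymp n_t^{-1/(2r)}$. Let $N$ exceed by one the dimension of the polynomials of degree less than $r$ on $\mathbb R^k$.

Form a *group* as follows. Draw $w$ uniformly from $\Omega$, and take $N$ unused samples whose $W_i=B^\top X_i$ lie in the cube containing $w$. Choose a unit vector $\alpha\in\mathbb R^N$, depending only on the $W_i$, such that $\sum_i\alpha_iq(W_i)=0$ whenever $\deg q<r$. Put
$$\bar X=\sum_i\alpha_iX_i,\qquad\bar Y=\sum_i\alpha_i\tilde Y_i,\qquad\Gamma=\bar Y\bar X\psi(w)^\top .$$

Each cube expects at least $cn_t^{1-k/(2r)}$ samples. By Chernoff's bound we can form $c'n_t$ groups, which coincide with i.i.d. groups outside an event of probability $Cn_t\exp(-cn_t^{1-k/(2r)})$.

Each member of a group has bounded density with respect to the original law, so the moment bounds carry over. By Hölder's inequality, the entries of $\Gamma$ have bounded variance.

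Put $\xi_i=\Delta^\top X_i$. By Taylor's theorem, the mean of $\bar Y$ given $w$ and the $X_i$ is $\nabla h_*(w)^\top\Delta^\top\bar X+e$, where
$$|e|\le Ca^r+C\sum_i\Big(a|\xi_i|+|\xi_i|^2+|h(U^\top X_i)|\mathbf 1_{|\xi_i|>1}+|b(X_i)|\Big).$$
We have $\mathbb P(|\xi_i|>1)\le C|\Delta|^4$ and $\frac56=\frac13+\frac12$. Hence $\|e\|_{6/5}\le C(a^r+a|\Delta|+|\Delta|^2+\bar b)$. Pairing with the sixth moments of $\bar X$ gives
$$|\mathbb E\Gamma-\mathcal A\Delta|\le C\big(n_t^{-1/2}+\bar b+(a+\epsilon_2)|\Delta|\big),\tag{2}$$
where $\mathcal A\Delta=\mathbb E[\bar X\bar X^\top\Delta\nabla h_*(w)\nabla h_*(w)^\top]$. The moment bounds also give $|\mathcal A\Delta|\le C|\Delta|$.

Let $u\perp Q$. Its component $u'$ orthogonal to the range of $B$ has $|u'|\ge|u|/2$. Given $B^\top X=w'\in\Omega$, the density of $\langle u',X\rangle/|u'|$ is at least $C_0^{-2}$ on $[-1,1]$. So the conditional variance of $\langle u,X\rangle$ is at least $c|u|^2$.

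Given $w$ and the $W_i$, the $X_i$ are independent and $\alpha$ is a fixed unit vector. Take $u=\Delta\nabla h_*(w)$, which is orthogonal to $Q$. Then
$$\langle\mathcal A\Delta,\Delta\rangle=\mathbb E\langle\bar X,\Delta\nabla h_*(w)\rangle^2\ge c\,\mathbb E|\Delta\nabla h_*(w)|^2\ge c'|\Delta|^2 .\tag{3}$$

Choose a small constant step $\tau$, and then take $\epsilon_2$ and $a$ small. By (2) and (3), there is a constant $\varrho\in(1/2,1)$ with
$$|\Delta-\tau\mathbb E\Gamma|\le\varrho|\Delta|+C(n_t^{-1/2}+\bar b).$$

*Step 4: iteration.* By (F5), compute $\hat\Gamma$ whose entries are within $\lambda_t=C\sqrt{\log d/n_t}$ of those of $\mathbb E\Gamma$. Soft-threshold $B+\tau\hat\Gamma$ at level $\tau\lambda_t$, and project the result onto $\{B:Q^\top B=I\}$.

If the entries of $x'-x$ are at most $\lambda$ in modulus, then checking coordinates gives
$$|\operatorname{soft}_\lambda(x')-x_*|\le|x-x_*|+2\lambda\,|\operatorname{supp}x_*|^{1/2}.$$
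The projection does not increase the distance to $B_*$. Hence
$$|\Delta_t|\le\varrho|\Delta_{t-1}|+C\big(\sqrt{s\log d/n_t}+\bar b\big).$$

Start at $B=Q$ and take $n_t=\lceil C_1\varrho^{-t}s\log d\rceil$, with $C_1$ large. The iterates then keep $|\Delta_t|\le\epsilon_2$. Stop at the last $T$ allowed by the sample size, so that $n_T\asymp n$ and $T\le Cd$. The failure probabilities sum to at most $\delta$ when the constants are large.

Finally, $\varrho^T\le Cs\log d/n$ and $\sum_t\varrho^{T-t}n_t^{-1/2}\le Cn_T^{-1/2}$. Orthonormalizing the last iterate proves the lemma. ∎

### 6.4 The two indices

Put $r_n=\sqrt{s\log d/n}$. Section 2 supplies the density bounds in Lemma 7. Apply the lemma with $\tilde Y=Y$, $h=f$ and $b=0$. Up to sign, this gives $|\hat\beta-\beta|\le Cr_n$.

By (V2), $h=g^2$ is not invariant along any direction. So it satisfies the gradient condition of Lemma 7 for some $R$. From now on, keep only samples with $|\hat\beta^\top X|\le R_0+1$.

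This keeps a constant fraction of the samples, and it preserves the moment bounds and the upper density bounds up to constants. It also preserves the lower density bounds. To see this, adjoin $\hat\beta$ to the subspace in question, and note that the ball of radius $R_0+1$ in the enlarged subspace is kept entirely. All norms below refer to this conditioned law.

Split according to whether $|(\hat\beta-\beta)^\top X|$ exceeds $1$. Hölder's and Markov's inequalities give
$$\|f(\beta^\top X)-f(\hat\beta^\top X)\|_4\le Cr_n+C(r_n^6)^{1/12}\le C\sqrt{r_n}.$$

Let $\hat m(X)$ average $Y$ over bins of $\hat\beta^\top X$ of width of order $n^{-1/3}$, clipped at a large constant. Conditional expectation contracts $L^4$, so the bias is at most $C(\sqrt{r_n}+n^{-1/3})$. Each bin holds order $n^{2/3}$ samples with high probability. The fourth-moment bound for independent sums and Markov's inequality then make the stochastic $L^4$ error at most $Cn^{-1/3}$. Thus, with high probability,
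$$\|\hat m(X)-f(\beta^\top X)\|_4^2\le Cr_n .$$

On fresh samples, put $\tilde Y=(Y-\hat m(X))^2$. Then
$$\mathbb E[\tilde Y\mid X]=g(G^\top X)^2+\big(\hat m(X)-f(\beta^\top X)\big)^2 .$$
The third moments of $\tilde Y$ and $g(G^\top X)^2$ are bounded because $\mathbb EY^6\le L$. Lemma 7, with $\bar b=Cr_n$ and the list from Section 6.2, gives $\operatorname{dist}(\hat G,G)\le Cr_n$. ∎
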